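\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}[1]{\|#1\|_{\square}}
\newcommand{\st}[1]{\|#1\|_{*}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Robust Community Detection for Random Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of two communities in the $r$-uniform hypergraph stochastic block model, when an adversary controls every hyperedge that touches a $\gamma$ fraction of the $n$ nodes. For graphs, efficient algorithms tolerate constant $\gamma$ at constant signal-to-noise ratio, whatever the average degree $d$. We show that this fails for every $r\ge3$ under the standard sparse LPN assumption, although it remains possible in exponential time. We then identify the threshold that replaces it. For $d\ge n^{r/2-1}$, we give a polynomial-time filtering algorithm that succeeds at signal-to-noise ratio $\tilde O((1+\gamma\sqrt n)^{r-2})$, and we prove nearly matching lower bounds, by reduction from high-noise sparse LPN and against low-degree polynomial tests. For $r=3$ our bounds match up to logarithmic factors for all degrees and all small $\gamma$.
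\end{abstract}

\section{Introduction}

Many networks record interactions among groups rather than pairs, and the basic task of splitting the participants into communities then becomes a problem about hypergraphs. Algorithms for this task are usually analyzed in a random model. Since some participants may be malicious, it is important to know which guarantees survive when a few nodes behave arbitrarily.

For graphs the answer is reassuring. Liu and Moitra~\cite{LM22} and Ding, d'Orsi, Hua, and Steurer~\cite{DdHS23} showed that a constant fraction of corrupted nodes can be tolerated in polynomial time at constant signal-to-noise ratio, and even down to the Kesten--Stigum threshold. The tolerated fraction does not depend on the average degree. Their work leaves open whether the same is true for hypergraphs. We resolve this question in the following standard model.

\begin{definition}[Hypergraph stochastic block model]
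Let $r\ge3$, $p\in(0,1/4]$, $\theta\in(0,1]$, and $c_r=1/(2^{r-1}-1)$. Draw labels $\sigma\in\{\pm1\}^n$ uniformly. Each $r$-subset $e\subseteq[n]$ is then a hyperedge independently with probability $p(1+\theta\phi_e)$, where $\phi_e=1$ if all labels in $e$ agree and $\phi_e=-c_r$ otherwise.
\end{definition}

The \emph{average degree} and the \emph{signal-to-noise ratio} are
\[
d=p\binom{n-1}{r-1}\qquad\text{and}\qquad \lambda=d\theta^2 .
\]
Without corruptions, hypergraphs behave much like graphs. The Kesten--Stigum threshold is the constant $\lambda=1/((r-1)c_r^2)$, and efficient algorithms attain it~\cite{ACKZ15,PZ21,SZ22}.

\subsection{Problem Setup}

An adversary picks a set $B$ of at most $\gamma n$ \emph{corrupted} nodes, and may add or remove any hyperedge that contains a node of $B$. As in~\cite{AJKSZ22}, there are two versions.
\begin{itemize}
\item An \emph{omniscient} adversary sees $\sigma$ and the hypergraph before acting.
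\item An \emph{oblivious} adversary sees only $\sigma$. It chooses $B$ and the distribution of the hyperedges touching $B$.
\end{itemize}
The algorithm receives the corrupted hypergraph and the parameters $p,\theta,\gamma$, and returns $\hat\sigma\in\{\pm1\}^n$. Its \emph{overlap} is $|\langle\hat\sigma,\sigma\rangle|/n$. We say that it \emph{recovers the communities} if, against every omniscient adversary, the overlap is at least $0.9$ with probability at least $0.9$. Our lower bounds use oblivious adversaries.

Throughout, $r$ is fixed, $d\ge1$, and $n$ is sufficiently large. The positive constants $c$ and $C$ depend only on $r$, and may change between occurrences.

\subsection{Results}

We begin with the guarantee that follows from bounding degrees. We then give our main algorithm, and compare it with what is possible in exponential time. Finally, we show that the difference between the two is a computational barrier.

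\subsubsection{A Degree-based Algorithm}

Once all degrees are capped at $O(d)$, the adversary controls only an $O(\gamma)$ fraction of the hyperedges. This familiar reduction to edge corruptions gives a baseline.

\begin{theorem}\label{thm:degree}
If $\lambda\ge C$ and $\gamma\le c\theta$, then a polynomial-time algorithm recovers the communities.
\end{theorem}

For constant $\gamma$ this requires $\lambda=\Omega(d)$, which can be as large as $n^{r-1}$.

\subsubsection{A Filtering Algorithm for Robust Recovery}

Our main algorithm removes the dependence on $d$.

\begin{theorem}\label{thm:main}
Suppose $\gamma\le c$ and $d\ge n^{r/2-1}$. If
\[
\lambda\ \ge\ C\,(1+\gamma\sqrt n)^{r-2}\log^3 n,
\]
then a polynomial-time algorithm recovers the communities.
\end{theorem}

Thus $\sqrt n$ corrupted nodes cost only logarithmic factors. Beyond that point the requirement grows polynomially, with an exponent that vanishes for graphs. No such growth occurs if running time is ignored.

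\begin{theorem}\label{thm:ineff}
If $\lambda\ge C$ and $\gamma\le c$, then an exponential-time algorithm recovers the communities.
\end{theorem}

\subsubsection{Computational Lower Bounds}

Our first lower bound is a reduction from \emph{sparse learning parity with noise} (sparse LPN) over a fixed finite field $\F_q$. A sample is a triple $(e,a,y)$, where $e$ is a uniform $r$-subset of $[n]$ and $a$ is uniform in $(\F_q\setminus\{0\})^e$. In the \emph{null} case $y$ is uniform in $\F_q$. In the \emph{planted} case there is a uniform secret $x\in\F_q^n$, and $y$ equals $\sum_{i\in e}a_ix_i$ with probability $\delta$ and is uniform otherwise.

\begin{assumption}\label{ass:lpn}
Fix $r\ge3$, $\varepsilon>0$, and a power of two $q$. If $\delta\le1/2$, $L\le\mathrm{poly}(n)$, and $L\delta^2\le n^{r/2-\varepsilon}$, then every polynomial-time algorithm has advantage $o(1)$ in distinguishing $L$ planted samples from $L$ null samples.
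\end{assumption}

The case $\delta=1/2$ is a standard cryptographic assumption~\cite{Ale03,ADINZ17,DIJL23}. The case $\delta\to0$ is its high-noise extension, which for $q=2$ and $L\approx n^r$ corresponds to the conjectured threshold for tensor PCA~\cite{HSS15,BB20}.

\begin{theorem}\label{thm:lpn}
Fix $\gamma\in(0,1/2)$ and $\varepsilon,\alpha>0$, and suppose
\[
\theta\le\tfrac14(\gamma/4)^{r-2}\qquad\text{and}\qquad\lambda\le n^{r/2-1-\varepsilon}.
\]
Under Assumption~\ref{ass:lpn}, there is an oblivious adversary against which no polynomial-time algorithm achieves overlap $\alpha$ with probability $\alpha$. If $d\le n^{r/2-1-\varepsilon}$, only the case $\delta=1/2$ of the assumption is needed.
\end{theorem}

For small fixed $\gamma$, Theorems~\ref{thm:degree}, \ref{thm:main}, and~\ref{thm:lpn} therefore place the computational threshold at
\[
\lambda\approx\min\{d,\ n^{r/2-1}\},
\]
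up to a constant depending on $\gamma$ in the first term and a factor $n^{o(1)}$ in the second. (The degree condition in Theorem~\ref{thm:main} is automatic here, since $d\ge\lambda$.) By Theorem~\ref{thm:ineff}, constant $\lambda$ suffices statistically. The gap is already present at constant degree. For $r=3$, a large constant $\lambda$, and a larger constant $d$, efficient algorithms tolerate a corrupted fraction of order exactly $1/\sqrt d$.

Our second lower bound is unconditional and allows $\gamma$ to vanish. It concerns testing whether communities are present at all, a task that our algorithms also solve (Section~\ref{sec:together}).

\begin{theorem}\label{thm:lowdeg}
Let $2/\sqrt n\le\gamma<1/2$ and $\theta\le(\gamma/2)^{r-2}$. Let $\mathbb Q$ be the law of the hypergraph whose hyperedges appear independently with probability $p$. There is a law $\mathbb P$, within total variation distance $o(1)$ of an obliviously corrupted block model, with the following property. If
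\[
\kappa:=\frac{C J^r\lambda}{(\gamma\sqrt n)^{r-2}}\le\frac12,
\]
then every polynomial $f$ of degree at most $J$ in the hyperedge indicators satisfies $(\E_{\mathbb P}f-\E_{\mathbb Q}f)^2\le2\kappa\Var_{\mathbb Q}f$.
\end{theorem}

For polylogarithmic $J$, this matches Theorem~\ref{thm:main} up to logarithmic factors whenever $d\ge(\sqrt n/\gamma)^{r-2}$. For $r=3$ the bounds meet in every regime, at
\[
\theta\approx\max\Bigg\{\frac1{\sqrt d},\ \min\bigg\{\gamma,\ \sqrt{\frac{\gamma\sqrt n}{d}}\bigg\}\Bigg\},
\]
where the first term is the Kesten--Stigum threshold. For $r\ge4$ and $d<(\sqrt n/\gamma)^{r-2}$, we do not determine the exact power of $\gamma$.

\subsection{Techniques}

\noindent\textbf{Upper bound techniques.}
Our starting point is the algorithm of Acharya, Jain, Kamath, Suresh, and Zhang~\cite{AJKSZ22} for estimating the density of a node-corrupted random graph. They observed that if a matrix has much larger spectral norm than its uncorrupted block, then its top eigenvector has constant mass on the corrupted nodes. Deleting a node sampled from this eigenvector therefore makes progress with constant probability.

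One would like to apply this to the matrix that counts the hyperedges through each pair of nodes. However, that matrix has no uncorrupted block, because a single corrupted node can alter the count of every pair. We address this in two steps.

First, we extend the eigenvector argument to tensors. The spectral norm is replaced by a semidefinite relaxation of the injective norm, and an optimal solution supplies one distribution on nodes for each mode of the tensor (Lemma~\ref{lem:mass}).

Second, we consider all marginals of the adjacency tensor at once, with weights that grow geometrically in their order. We always filter on the marginal of largest weighted norm. The adversary's influence on its good block is bounded by the marginals of higher order, and by maximality these are comparatively small. The eigenvector argument thus applies to this one marginal, even when it fails for the others.

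\medskip
\noindent\textbf{Lower bound techniques.}
The adversary gives the hyperedges that touch $B$ a strong signal which cancels the true one in every marginal of order less than $r$. What remains is a planted structure of order exactly $r$, as in a noisy parity problem. We build such an instance directly from sparse LPN over a field of characteristic two. The label of node $i$ is determined by the trace of the secret coordinate $x_i$, and the node is corrupted when $x_i=0$.

\subsection{Related Work}

Node corruptions in block models were considered by Cai and Li~\cite{CL15}. The closest results to ours are those of~\cite{LM22,DdHS23} discussed above, which concern graphs. Density estimation under node corruptions was studied in~\cite{AJKSZ22} and later by sum-of-squares methods~\cite{CDHS24}. Deletion guided by eigenvectors also appears in robust message passing~\cite{IS25}.

A separate line of work allows the adversary to change a small fraction of the edges~\cite{MMV16,DdNS21,MRW24,HHMRS26}. In that model the tolerable fraction necessarily vanishes with $\theta$, even for inefficient algorithms. Theorem~\ref{thm:degree} is a guarantee of this kind and uses standard ideas.

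For the uncorrupted hypergraph model, the threshold was predicted in~\cite{ACKZ15} and attained in~\cite{PZ21,SZ22}; see~\cite{GP23} for converse results. We are not aware of earlier upper or lower bounds for this model under node corruptions.

Our tensor norm is a form of the partial transpose relaxation from quantum information~\cite{DPS04}. Its value on random tensors is bounded as in work on refutation and tensor PCA~\cite{AOW15,HSS15,BM16}. Our rounding follows Gu\'edon and Vershynin~\cite{GV16}, and our inefficient estimator is an instance of resilience~\cite{SCV18}. Hiding a signal by matching low-order statistics is a well-known source of hardness, for planted constraint satisfaction~\cite{FPV15} and for robust estimation~\cite{DKS17}. Brennan and Bresler~\cite{BB20} gave average-case reductions to other robust and semirandom problems. See~\cite{KWB19} for background on low-degree tests.

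\section{Notation and Preliminaries}

\paragraph{Problem Formulation.}
Fix disjoint sets $V_1,\dots,V_r\subseteq[n]$ of size $N=\lfloor n/r\rfloor$. Our algorithms use only the hyperedges with one node in each part. Let $\tilde A$ and $A$ be their indicator tensors on $V_1\times\dots\times V_r$ before and after corruption. Put $m=pN^r$, so that $m/N=\Theta(d)$. Subtracting scalars entrywise, write
\[
T:=\tilde A-p=Z+W,\qquad Z_e:=p\theta\phi_e .
\]
Given $\sigma$, the entries of $W$ are independent and centered, are bounded by $1$, and have variance at most $2p$. In the upper bounds we condition on $\sigma$, and assume that its average over each part is at most $n^{-1/4}$ in absolute value. This holds with probability $1-o(1)$. With $\sigma_I=\prod_{i\in I}\sigma_i$, we have
\begin{equation}\label{eq:phi}
\phi_e=c_r\sum_{I}\sigma_I,
\end{equation}
where $I$ ranges over the $1/c_r$ nonempty subsets of $e$ of even size.

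\paragraph{Notation.}
For a tensor $X$ and a set of nodes $D$, let $X_{-D}$ be $X$ with every entry that involves a node of $D$ set to zero. The only property of the adversary that we use is
\begin{equation}\label{eq:adv}
(A-p)_{-B}=T_{-B}.
\end{equation}
For $I\subseteq[r]$, the \emph{marginal} $X^I$ is obtained by summing over the modes outside $I$. We abbreviate $X^{\{1,h\}}$ to $X^{1h}$. We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_F$ for the Frobenius norm. Finally, $\bx X$ is the maximum of $|\langle X,x_1\otimes x_2\otimes\cdots\rangle|$ over vectors with entries in $[-1,1]$. Taking marginals and deleting nodes do not increase $\bx\cdot$.

\paragraph{Basic Lemmas.}
All three algorithms approximate the pair marginals of $Z$ and then round them.

\begin{lemma}\label{lem:round}
There is $\eta=\eta(r)\in(0,1)$ with the following property. Given matrices $Q_2,\dots,Q_r$ with $\bx{Q_h-Z^{1h}}\le\eta\theta m$, a polynomial-time algorithm achieves overlap $0.9$ with probability $0.99$.
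\end{lemma}
\begin{proof}
In~\eqref{eq:phi}, every term other than the pair from $V_1\times V_h$ involves a third part, and so averages to $o(1)$. Hence $Q_h/(c_r\theta m)$ differs from the matrix $(\sigma_i\sigma_j/N^2)_{i\in V_1,j\in V_h}$ by a matrix $R$ with $\bx R\le\eta':=2\eta/c_r$.

Find unit vectors $u_i,v_j$ maximizing $\sum_{i,j}Q_h(i,j)\langle u_i,v_j\rangle/(c_r\theta m)$. The true labels show that the maximum is at least $1-\eta'$. By Grothendieck's inequality, $R$ contributes at most $2\eta'$. So the numbers $t_{ij}=\sigma_i\sigma_j\langle u_i,v_j\rangle$ have average at least $1-3\eta'$.

A random hyperplane gives signs $x_i,y_j$ with
\[
\Pr[x_iy_j\ne\sigma_i\sigma_j]=\arccos(t_{ij})/\pi\le\sqrt{(1-t_{ij})/2}.
\]
For small $\eta$, the inequalities of Jensen and Markov show that, with probability $1-1/(100r)$, at most $1\%$ of the pairs are wrong. In that case the correlations of $x$ and of $y$ with $\sigma$ have product at least $0.98$. They therefore have the same sign and absolute value at least $0.98$.

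Do this for each $h$, and flip the pair $(x,y)$ if $x$ is negatively correlated with the vector $x$ found for $h=2$. The combined labels have overlap at least $0.98-O(1/n)$.
\end{proof}

From now on we fix $\beta:=\eta/40$.

\begin{lemma}\label{lem:box}
If $\lambda\ge C$, then $\bx W\le\beta\theta m$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
The maximum is attained at one of $2^{rN}$ choices of sign vectors. By Bernstein's inequality, each choice violates the bound with probability at most $2\exp(-\beta^2\theta^2m/5)$. Since $\theta^2m=\Theta(\lambda N)$, a union bound applies.
\end{proof}

\section{A Degree-based Algorithm}

Let $d_0=m/N$. The \emph{degree} of a node in a tensor is the sum of the entries that involve it. Solve the linear program that maximizes $\sum_eY_e$ subject to $0\le Y\le A$ and all degrees of $Y$ being at most $2d_0$. Then round the matrices $Q_h=(Y-p)^{1h}$.

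\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $\Xi=\sum_v(\deg_{\tilde A}(v)-2d_0)_+$. Each degree has mean and variance at most $2d_0$, so $\E\,\Xi\le rN\sqrt{2d_0}=O(\theta m/\sqrt\lambda)$. Thus $\Xi\le\beta\theta m$ with probability $0.99$.

Starting from $\tilde A$, remove the entries that touch $B$, and then remove the excess weight at each remaining node. This gives a feasible tensor and loses weight at most $2d_0|B|+2\Xi$. So the optimal $Y$ satisfies $\sum_e(\tilde A_e-Y_e)\le2d_0|B|+2\Xi$.

Moreover, $Y$ exceeds $\tilde A$ only on entries that touch $B$, where its total weight is at most $2d_0|B|$. Therefore
\[
\sum_e|Y_e-\tilde A_e|\le6d_0|B|+2\Xi\le3\beta\theta m,
\]
using $d_0|B|\le2r\gamma m$ and $\gamma\le c\theta$. By Lemma~\ref{lem:box}, $\bx{Y-p-Z}\le4\beta\theta m$. Lemma~\ref{lem:round} completes the proof.
\end{proof}

\section{An Algorithm for Robust Recovery}

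Section~\ref{sec:reg} introduces our tensor norm and the regularity condition that we need. Section~\ref{sec:ineff} gives the inefficient estimator. Section~\ref{sec:filter} analyzes the filter, and Section~\ref{sec:together} deduces Theorem~\ref{thm:main}.

\subsection{Regularity Conditions}\label{sec:reg}

Let $X$ be a tensor whose modes are indexed by a set $I\subseteq[r]$ with $|I|\ge2$, and let $\ell\in I$. View the slices of $X$ along mode $\ell$ as vectors $x_i$, $i\in V_\ell$, with coordinates indexed by tuples $\omega\in\prod_{h\in I\setminus\{\ell\}}V_h$. A matrix $\rho$ indexed by these tuples is \emph{admissible} if it is positive semidefinite, has trace one, and $\rho(\omega,\omega')$ is unchanged when $\omega_h$ and $\omega'_h$ are exchanged, for any one mode $h$.

\begin{definition}
Let $|X|_{\ell,\rho}=\big(\sum_{i\in V_\ell}x_i^{\top}\rho\,x_i\big)^{1/2}$, and let $\st X$ be its maximum over $\ell\in I$ and admissible $\rho$.
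\end{definition}

The value $\st X$ and a maximizer $(\ell,\rho)$ can be computed by semidefinite programming in time $n^{O(r)}$. Our arguments have constant slack, so we ignore numerical error.

\begin{lemma}\label{lem:norm}
The function $\st\cdot$ satisfies the triangle inequality, is at most $\|\cdot\|_F$, and equals the spectral norm on matrices. Moreover:
\begin{enumerate}
\item $\st{X_{-D}}\le\st X$ for every set of nodes $D$.
\item If $X$ has at least three modes and $X'$ is obtained by contracting one mode with a vector $y$, then $\st{X'}\le\|y\|\,\st X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $|\cdot|_{\ell,\rho}$ is a seminorm, and $\|\rho\|\le1$. For matrices, every positive semidefinite $\rho$ of trace one is admissible. This proves the first sentence.

Deleting nodes in mode $\ell$ drops nonnegative terms. Deleting nodes in another mode has the same effect as replacing $\rho$ by $P\rho P$, where $P$ is a coordinate projection in that mode. The matrix $P\rho P$ is an admissible matrix multiplied by $\tr(P\rho)\le1$. This proves item 1.

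For item 2, assume $\|y\|=1$. If $\rho$ is admissible for $X'$, then $\rho\otimes yy^\top$ is admissible for $X$ and gives the same value.
\end{proof}

Set
\[
b=\max\{1,\lfloor\gamma n\rfloor\},\qquad t=(400r^2+1)b,\qquad k=Kt,\qquad S=\theta m/N,
\]
where $K=K(r)$ is large enough that $(1+K^{-1/2})^r-1\le\beta$. Since $\gamma\le c$, we may assume $k\le N$. For a tensor $X$ with all $r$ modes, define the potential
\[
\Phi(X)=\max_{I\subseteq[r],\,|I|\ge2}\ w_I\,\st{X^I},\qquad w_I:=k^{(|I|-2)/2}.
\]

\begin{definition}
The uncorrupted hypergraph is \emph{regular} if $\Phi(W)\le\beta S$.
\end{definition}

The signal satisfies $w_I\|Z^I\|_F\le S\,(k/N)^{(|I|-2)/2}\le S$. Hence regularity implies
\begin{equation}\label{eq:PhiT}
\Phi(T)\le2S.
\end{equation}
The next theorem is proved in Appendix~\ref{app:reg}.

\begin{theorem}\label{thm:reg}
Under the assumptions of Theorem~\ref{thm:main}, the uncorrupted hypergraph is regular with probability at least $0.99$.
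\end{theorem}

Regularity refers only to the full tensor. The following lemma transfers it to the tensors obtained by deleting a few nodes, however those nodes are chosen.

\begin{lemma}\label{lem:delete}
Let $X$ have all $r$ modes, and let $|D|\le t$. Then:
\begin{enumerate}
\item $w_I\st{(X_{-D})^I-(X^I)_{-D}}\le\beta\,\Phi(X)$ whenever $|I|\ge2$.
\item $\Phi(X_{-D})\le(1+\beta)\Phi(X)$.
\item $\bx{(X_{-D})^{1h}-X^{1h}}\le3\beta N\,\Phi(X)$ for $h=2,\dots,r$.
\end{enumerate}
\end{lemma}
\begin{proof}
To form $(X_{-D})^I$, contract each mode $h\notin I$ with $\one_{V_h}-\one_{D\cap V_h}$, and then delete $D$. Expanding gives one term for each $I'\subseteq[r]\setminus I$. The term for $I'=\emptyset$ is $(X^I)_{-D}$. Up to sign and deletion, every other term is $X^{I\cup I'}$ contracted with $|I'|$ vectors of norm at most $\sqrt t$. By Lemma~\ref{lem:norm}, its norm multiplied by $w_I$ is at most
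\[
w_I\,t^{|I'|/2}\,\st{X^{I\cup I'}}\le K^{-|I'|/2}\,\Phi(X).
\]
Summing over nonempty $I'$ proves item 1. Item 2 follows from item 1 and Lemma~\ref{lem:norm}.

For item 3, note that $\bx R\le N\|R\|$ for an $N\times N$ matrix $R$. So item 1 gives $\bx{(X_{-D})^{1h}-(X^{1h})_{-D}}\le\beta N\Phi(X)$. Deleting at most $t$ rows and $t$ columns changes $X^{1h}$ by at most $2\sqrt{tN}\,\|X^{1h}\|$ in $\bx\cdot$. This is at most $2\beta N\Phi(X)$, since $\sqrt{t/N}\le K^{-1/2}\le\beta$.
\end{proof}

\subsection{An Inefficient Estimator}\label{sec:ineff}

With unlimited time we can work with $\bx\cdot$ directly. We look for a set of nodes after whose removal no further small deletion matters. Let
\[
\mathrm{osc}(D)=\max_{|D'|\le b}\bx{(A-p)_{-D}-(A-p)_{-(D\cup D')}}.
\]
Choose $\hat D$ to minimize $\mathrm{osc}(D)$ over $|D|\le b$, and round the pair marginals of $(A-p)_{-\hat D}$.

\begin{proof}[Proof of Theorem~\ref{thm:ineff}]
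Assume the event of Lemma~\ref{lem:box}. If $|D|\le2b$, then
\[
\bx{T_{-D}-Z}\le\bx W+(2b/N)\theta m\le2\beta\theta m .
\]
By~\eqref{eq:adv}, it follows that $\mathrm{osc}(\hat D)\le\mathrm{osc}(B)\le4\beta\theta m$. Taking $D'=B$ in the definition of $\mathrm{osc}(\hat D)$ gives
\[
\bx{(A-p)_{-\hat D}-Z}\le\mathrm{osc}(\hat D)+\bx{T_{-(\hat D\cup B)}-Z}\le6\beta\theta m .
\]
Now apply Lemma~\ref{lem:round}.
\end{proof}

\subsection{An Efficient Filtering Algorithm}\label{sec:filter}

Let $X\ne0$ have modes $I$, and let $(\ell,\rho)$ attain $\st X$. We associate with each mode a probability distribution on its nodes:
\begin{equation}\label{eq:pi}
\pi_\ell(i)=\frac{x_i^\top\rho\,x_i}{\st X^2},\qquad
\pi_h(i)=\sum_{\omega:\,\omega_h=i}\rho(\omega,\omega)\quad(h\ne\ell).
\end{equation}
For a matrix with a simple top singular value, these are the squared entries of the top singular vectors.

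\begin{algorithm}[ht]
\caption{Filtering the marginals}\label{alg:filter}
\begin{algorithmic}
\Require corrupted tensor $A$, parameters $p,\theta,\gamma$
\State $D\gets\emptyset$
\For{$400r^2b$ iterations}
  \State $M\gets(A-p)_{-D}$
  \If{$\Phi(M)\le8S$} \Return $M$ \EndIf
  \State Choose $I$ attaining $\Phi(M)$, and compute the distributions~\eqref{eq:pi} for $X=M^I$
  \State Draw $h\in I$ uniformly, draw $i\sim\pi_h$, and add $i$ to $D$
\EndFor
\State \Return failure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:filter}
If the uncorrupted hypergraph is regular, then Algorithm~\ref{alg:filter} fails with probability at most $0.01$.
\end{theorem}

The proof rests on the following extension of the eigenvector argument of~\cite{AJKSZ22}.

\begin{lemma}\label{lem:mass}
Let $X\ne0$ have modes $I$, and let $B'$ be a set of nodes with $\st{X_{-B'}}\le\st X/2$. Then
\[
\frac1{|I|}\sum_{h\in I}\pi_h(B')\ge\frac1{4|I|^2}.
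\]
\end{lemma}
\begin{proof}
Order the modes so that $\ell$ comes first. Let $X_{(h)}$ keep the entries of $X$ for which $h$ is the first mode whose node lies in $B'$. Then $X=X_{-B'}+\sum_hX_{(h)}$. We claim that
\[
|X_{(h)}|_{\ell,\rho}\le\sqrt{\pi_h(B')}\,\st X\qquad\text{for every }h\in I.
\]
For $h=\ell$ this holds with equality, by definition.

For $h\ne\ell$, let $P$ project mode $h$ onto $B'$. The slices of $X_{(h)}$ are fixed by $P$, so replacing $\rho$ by $P\rho P$ does not change the left side. The matrix $P\rho P$ is $\pi_h(B')$ times an admissible matrix. Hence the left side is at most $\sqrt{\pi_h(B')}\,\st{X_{(h)}}$. Since $X_{(h)}$ is obtained from $X$ by deleting nodes, Lemma~\ref{lem:norm} proves the claim.

By the triangle inequality for $|\cdot|_{\ell,\rho}$,
\[
\st X\le\tfrac12\st X+\st X\sum_{h\in I}\sqrt{\pi_h(B')}.
\]
So the sum is at least $1/2$, and the lemma follows from the Cauchy--Schwarz inequality.
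\end{proof}

Next we show that the marginal chosen by the algorithm satisfies the hypothesis of Lemma~\ref{lem:mass}.

\begin{lemma}\label{lem:progress}
Suppose the uncorrupted hypergraph is regular. Whenever Algorithm~\ref{alg:filter} draws a node, that node lies in $B\setminus D$ with conditional probability at least $1/(4r^2)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:adv}, $M_{-B}=T_{-(B\cup D)}$, and $|B\cup D|\le t$. Thus~\eqref{eq:PhiT} and item 2 of Lemma~\ref{lem:delete} give $\Phi(M_{-B})\le3S$. Now apply item 1 of that lemma to the corrupted tensor $M$ and the set $B$. Since $\Phi(M)>8S$,
\[
w_I\st{(M^I)_{-B}}\le\Phi(M_{-B})+\beta\,\Phi(M)\le\Big(\frac38+\beta\Big)\Phi(M)\le\frac12\,w_I\st{M^I}.
\]
The last step uses that $I$ attains $\Phi(M)$. Since $(M^I)_{-B}=(M^I)_{-(B\setminus D)}$, Lemma~\ref{lem:mass} applies with $B'=B\setminus D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
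Let $\tau$ be the number of draws. At most $b$ draws can land in the current set $B\setminus D$, so Lemma~\ref{lem:progress} gives $\E\tau\le4r^2b$. Failure requires $\tau=400r^2b$, which has probability at most $0.01$ by Markov's inequality.
\end{proof}

\subsection{Putting Things Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:filter} and round the matrices $Q_h=M^{1h}$. This takes time $n^{O(r)}$. By Theorems~\ref{thm:reg} and~\ref{thm:filter}, with probability $0.98$ the uncorrupted hypergraph is regular and the filter returns $M$ with $\Phi(M)\le8S$.

Recall that $M_{-B}=T_{-(B\cup D)}$. Applying item 3 of Lemma~\ref{lem:delete} to $M$ and to $T$ gives
\begin{align*}
\bx{M^{1h}-Z^{1h}}
&\le\bx{M^{1h}-(M_{-B})^{1h}}+\bx{(T_{-(B\cup D)})^{1h}-T^{1h}}+N\|W^{1h}\|\\
&\le(24+6+1)\,\beta NS\ \le\ \eta\theta m .
\end{align*}
Lemma~\ref{lem:round} completes the proof.
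\end{proof}

Apart from Lemma~\ref{lem:round}, our proofs use only that $|Z_e|\le p\theta$. If there are no communities, so that $Z=0$, they show that $\bx{Q_2}\le\eta\theta m$. The semidefinite program in Lemma~\ref{lem:round} then has value at most $\eta'$ instead of at least $1-\eta'$. Each of our algorithms therefore also tests for the presence of communities.

\section{Lower Bounds for Robust Recovery}

\subsection{A Reduction from Sparse LPN}

We prove Theorem~\ref{thm:lpn}, and may assume $\varepsilon\le1/2$. Let $q$ be the power of two in $[2/\gamma,4/\gamma)$. Let $\chi(y)=(-1)^{\mathrm{Tr}(y)}$, where $\mathrm{Tr}:\F_q\to\F_2$ is the trace. This is a nontrivial additive character, so it has mean zero. Set
\[
\delta=\min\Big\{\tfrac12,\ \big(n^{r/2-1-\varepsilon/2}/d\big)^{1/2}\Big\}.
\]
Note that $\delta=1/2$ when $d\le n^{r/2-1-\varepsilon}$.

We first describe the block model through Poisson intensities. Since $\phi_e$ takes only two values, there are $\mu$ and $\theta'$ such that
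\begin{equation}\label{eq:poisson}
-\ln\big(1-p(1+\theta\phi_e)\big)=\mu(1+\theta'\phi_e).
\end{equation}
The function $-\ln(1-z)$ has derivative in $[1,2]$ on $[0,1/2]$, and $\phi_e$ has mean zero. Therefore $p\le\mu\le2p$ and $0\le\theta'\le2\theta$. For even $j$ with $2\le j\le r$, put
\[
\xi_j=\theta'(1-q)^{r-j}/\delta .
\]
We have $|\xi_j|\le2\theta q^{r-2}/\delta\le1$. If $\delta=1/2$, this follows from the assumed bound on $\theta$. Otherwise it follows from $\theta/\delta\le n^{-\varepsilon/4}$.

\begin{algorithm}[ht]
\caption{From sparse LPN to a corrupted hypergraph}\label{alg:reduce}
\begin{algorithmic}
\State Take a Poisson number of samples, with mean $L_0=2(q-1)^r\mu\binom nr$
\For{each sample $(e,a,y)$}
  \State Draw a uniform nonempty set $I\subseteq e$ of even size
  \If{$a_i=1$ for all $i\in I$}
    \State Keep the sample with probability $(q-1)^{|I|-r}\,(1+\xi_{|I|}\chi(y))/2$
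  \EndIf
\EndFor
\State \Return the hypergraph of all sets $e$ that occur in a kept sample
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:reduce}
In the planted case, let $\sigma_i=\chi(x_i)$. The joint law of $\sigma$ and the output of Algorithm~\ref{alg:reduce} is within total variation distance $o(1)$ of an obliviously corrupted block model.
\end{lemma}
\begin{proof}
The labels $\sigma_i$ are independent uniform signs. Let $B=\{i:x_i=0\}$, and let $u_i$ be the mean of $\chi(ax_i)$ over nonzero $a\in\F_q$. Then $u_i=1$ for $i\in B$, and $u_i=1/(1-q)$ otherwise.

Given $x$, $e$, and $a$, the mean of $\chi(y)$ is $\delta\prod_{i\in e}\chi(a_ix_i)$. The event that $a_i=1$ for all $i\in I$ has probability $(q-1)^{-|I|}$. Conditioned on it, the mean of $\chi(y)$ is $\delta\sigma_I\prod_{i\in e\setminus I}u_i$. By Poisson thinning, given $x$, the numbers of kept samples on different sets $e$ are independent Poisson variables with means
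\begin{equation}\label{eq:mean}
\mu\Big(1+c_r\theta'\sum_I\sigma_I\prod_{i\in e\setminus I}(1-q)u_i\Big).
\end{equation}
If $e$ avoids $B$, every factor $(1-q)u_i$ equals one. By~\eqref{eq:phi} and~\eqref{eq:poisson}, such a set $e$ is present with probability exactly $p(1+\theta\phi_e)$.

An oblivious adversary can now generate the rest. It draws $x$ from its conditional law given $\sigma$, corrupts $B$, and resamples the hyperedges touching $B$ according to~\eqref{eq:mean}. It does nothing if $|B|>\gamma n$. Since $1/q\le\gamma/2$, this happens with probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lpn}]
Suppose a polynomial-time algorithm achieves overlap $\alpha$ with probability $\alpha$ against this adversary. Run it on the output of Algorithm~\ref{alg:reduce} to obtain $\hat\sigma$. Take $L_1=\lceil n/\delta^2\rceil$ fresh samples, and let $\Lambda$ be the average over them of
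\[
\one[a_i=1\text{ for all }i\in e]\cdot\chi(y)\prod_{i\in e}\hat\sigma_i .
\]
Condition on $\hat\sigma$ and, in the planted case, on $x$. The variance of $\Lambda$ is at most $\delta^2/n$. Its mean is zero in the null case, and in the planted case it is
\[
\delta(q-1)^{-r}\Big(\big(\langle\sigma,\hat\sigma\rangle/n\big)^r+O(1/n)\Big).
\]
Declare ``planted'' if $|\Lambda|\ge\delta(q-1)^{-r}\alpha^r/2$. By Chebyshev's inequality and Lemma~\ref{lem:reduce}, this test has advantage at least $\alpha-o(1)$.

With probability $1-o(1)$ it uses at most $L=2L_0+L_1$ samples. Since $q$ is fixed, $L\delta^2=O(dn\delta^2+n)=O(n^{r/2-\varepsilon/2})$. This contradicts Assumption~\ref{ass:lpn}.
\end{proof}

\subsection{A Low-degree Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg}]
Let $g=\gamma/2$. Put each node in $B$ with probability $g$, independently of everything else. Set $z_i=1$ for $i\notin B$ and $z_i=-(1-g)/g$ for $i\in B$. Then $\E z_i=0$, and $\E|z_i|^j\le2g^{1-j}$ for $j\ge1$. Under $\mathbb P$, given $\sigma$ and $B$, each set $e$ is present independently with probability
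\[
p(1+\theta\psi_e),\qquad\psi_e=c_r\sum_I\sigma_I\prod_{i\in e\setminus I}z_i,
\]
with $I$ as in~\eqref{eq:phi}. This is a probability because $\theta|\psi_e|\le\theta g^{2-r}\le1$. If $e$ avoids $B$ then $\psi_e=\phi_e$, and $|B|\le\gamma n$ with probability $1-o(1)$. So $\mathbb P$ is close to an obliviously corrupted block model.

The products of the standardized hyperedge indicators form an orthonormal basis under $\mathbb Q$. Expanding $f$ in this basis and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:adv2}
(\E_{\mathbb P}f-\E_{\mathbb Q}f)^2\le\Var_{\mathbb Q}f\cdot\sum_{1\le|H|\le J}(2p\theta^2)^{|H|}\Big(\E\prod_{e\in H}\psi_e\Big)^2,
\end{equation}
where $H$ ranges over families of $r$-sets.

Fix $H$ with $s$ sets covering $v$ nodes. The expectation in~\eqref{eq:adv2} is an average of terms $\prod_i\E[\sigma_i^{a_i}]\,\E[z_i^{j_i}]$. Here $a_i+j_i$ is the degree of $i$ in $H$, and $U:=\sum_ij_i\le(r-2)s$. A term vanishes unless every $a_i$ is even and no $j_i$ equals one.

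In a nonzero term, let $v_1$ covered nodes have $j_i\ge2$, so that $v_1\le U/2$. The other $v_2=v-v_1$ covered nodes have $a_i\ge2$, so $v_2\le(rs-U)/2$. Since $ng^2\ge1$, the square of the term is at most
\begin{align*}
4^{v_1}g^{2v_1-2U}&=4^{v_1}n^{-v}(ng^2)^{v_1}n^{v_2}g^{-2U}\\
&\le2^{rs}n^{rs/2-v}g^{-U}\ \le\ 2^{rs}n^{rs/2-v}g^{-(r-2)s}.
\end{align*}
There are at most $n^v(rs)^{rs}$ such families $H$, and at most $2^{rs}$ values of $v$. Hence the sum in~\eqref{eq:adv2} is at most
\[
\sum_{s=1}^J\Big(2p\theta^2(4rJ)^rn^{r/2}g^{-(r-2)}\Big)^s\le\sum_{s\ge1}\kappa^s\le2\kappa,
\]
where we used $p\theta^2=O(\lambda/n^{r-1})$.
\end{proof}

\begin{thebibliography}{HHMRS26}
\small
\bibitem[ACKZ15]{ACKZ15} M.~C. Angelini, F.~Caltagirone, F.~Krzakala, and L.~Zdeborov\'a. Spectral detection on sparse hypergraphs. Allerton, 2015.
\bibitem[ADINZ17]{ADINZ17} B.~Applebaum, I.~Damg{\aa}rd, Y.~Ishai, M.~Nielsen, and L.~Zichron. Secure arithmetic computation with constant computational overhead. CRYPTO, 2017.
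\bibitem[AJKSZ22]{AJKSZ22} J.~Acharya, A.~Jain, G.~Kamath, A.~T. Suresh, and H.~Zhang. Robust estimation for random graphs. COLT, 2022.
\bibitem[Ale03]{Ale03} M.~Alekhnovich. More on average case vs approximation complexity. FOCS, 2003.
\bibitem[AOW15]{AOW15} S.~R. Allen, R.~O'Donnell, and D.~Witmer. How to refute a random CSP. FOCS, 2015.
\bibitem[BB20]{BB20} M.~Brennan and G.~Bresler. Reducibility and statistical-computational gaps from secret leakage. COLT, 2020.
\bibitem[BM16]{BM16} B.~Barak and A.~Moitra. Noisy tensor completion via the sum-of-squares hierarchy. COLT, 2016.
\bibitem[CDHS24]{CDHS24} H.~Chen, J.~Ding, Y.~Hua, and D.~Steurer. Private edge density estimation for random graphs: optimal, efficient and robust. NeurIPS, 2024.
\bibitem[CL15]{CL15} T.~T. Cai and X.~Li. Robust and computationally feasible community detection in the presence of arbitrary outlier nodes. Annals of Statistics, 2015.
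\bibitem[DdHS23]{DdHS23} J.~Ding, T.~d'Orsi, Y.~Hua, and D.~Steurer. Reaching Kesten--Stigum threshold in the stochastic block model under node corruptions. COLT, 2023.
\bibitem[DdNS21]{DdNS21} J.~Ding, T.~d'Orsi, R.~Nasser, and D.~Steurer. Robust recovery for stochastic block models. FOCS, 2021.
\bibitem[DIJL23]{DIJL23} Q.~Dao, Y.~Ishai, A.~Jain, and H.~Lin. Multi-party homomorphic secret sharing and sublinear MPC from sparse LPN. CRYPTO, 2023.
\bibitem[DKS17]{DKS17} I.~Diakonikolas, D.~M. Kane, and A.~Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS, 2017.
\bibitem[DPS04]{DPS04} A.~C. Doherty, P.~A. Parrilo, and F.~M. Spedalieri. Complete family of separability criteria. Physical Review A, 2004.
\bibitem[FPV15]{FPV15} V.~Feldman, W.~Perkins, and S.~Vempala. On the complexity of random satisfiability problems with planted solutions. STOC, 2015.
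\bibitem[GP23]{GP23} Y.~Gu and Y.~Polyanskiy. Weak recovery threshold for the hypergraph stochastic block model. COLT, 2023.
\bibitem[GV16]{GV16} O.~Gu\'edon and R.~Vershynin. Community detection in sparse networks via Grothendieck's inequality. Probability Theory and Related Fields, 2016.
\bibitem[HHMRS26]{HHMRS26} S.~B. Hopkins, Y.~Hua, S.~Mohanty, A.~Rajaraman, and D.~Steurer. Optimal robust community detection. arXiv:2611.25157, 2026.
\bibitem[HSS15]{HSS15} S.~B. Hopkins, J.~Shi, and D.~Steurer. Tensor principal component analysis via sum-of-squares proofs. COLT, 2015.
\bibitem[IS25]{IS25} M.~Ivkov and T.~Schramm. Fast, robust approximate message passing. STOC, 2025.
\bibitem[KWB19]{KWB19} D.~Kunisky, A.~S. Wein, and A.~S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636, 2019.
\bibitem[LM22]{LM22} A.~Liu and A.~Moitra. Minimax rates for robust community detection. FOCS, 2022.
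\bibitem[MMV16]{MMV16} K.~Makarychev, Y.~Makarychev, and A.~Vijayaraghavan. Learning communities in the presence of errors. COLT, 2016.
\bibitem[MRW24]{MRW24} S.~Mohanty, P.~Raghavendra, and D.~X. Wu. Robust recovery for stochastic block models, simplified and generalized. STOC, 2024.
\bibitem[PZ21]{PZ21} S.~Pal and Y.~Zhu. Community detection in the sparse hypergraph stochastic block model. Random Structures \& Algorithms, 2021.
\bibitem[SCV18]{SCV18} J.~Steinhardt, M.~Charikar, and G.~Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. ITCS, 2018.
\bibitem[SZ22]{SZ22} L.~Stephan and Y.~Zhu. Sparse random hypergraphs: non-backtracking spectra and community detection. FOCS, 2022.
\bibitem[Tro12]{Tro12} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. Foundations of Computational Mathematics, 2012.
\bibitem[Tro16]{Tro16} J.~A. Tropp. The expected norm of a sum of independent random matrices: an elementary approach. High Dimensional Probability VII, 2016.
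\end{thebibliography}

\appendix

\section{Concentration Inequalities}

\begin{lemma}[\cite{Tro12,Tro16}]\label{lem:matrix}
Let $Y_1,Y_2,\dots$ be finitely many independent centered $n_1\times n_2$ random matrices, and let $\nu=\max\{\|\sum_i\E Y_iY_i^\top\|,\|\sum_i\E Y_i^\top Y_i\|\}$.
\begin{enumerate}
\item If $\|Y_i\|\le1$ for all $i$, then $\Pr[\|\sum_iY_i\|\ge z]\le(n_1+n_2)\exp(-z^2/(2\nu+2z/3))$.
\item For an absolute constant $C$,
\[
\E\Big\|\sum_iY_i\Big\|\le C\sqrt{\nu\log(n_1+n_2)}+C\log(n_1+n_2)\,\big(\E\max_i\|Y_i\|^2\big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:reg}}\label{app:reg}

Fix $I$ with $|I|=j\ge2$, and fix $\ell\in I$. The entries of $W^I$ are independent and centered. Each has variance at most $s^2:=2pN^{r-j}$ and fourth moment at most $s^2+3s^4$. Put $\Gamma=N^{j/2}s^2$. The assumption $d\ge n^{r/2-1}$ gives
\[
\Gamma\ge2pN^{r/2}\ge c .
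\]

Split the $j-1$ modes other than $\ell$ into groups of sizes $j_1=\lceil(j-1)/2\rceil$ and $j_2=j-1-j_1$, so that $j_2\le j_1\le j/2$. Write the $i$th slice of $W^I$ as an $N^{j_1}\times N^{j_2}$ matrix $G_i$. Define a symmetric matrix $X_i$, indexed by pairs of a row index and a column index, by
\[
X_i\big((u,v),(u',v')\big)=G_i(u,v')\,G_i(u',v).
\]
An admissible $\rho$ is unchanged when $v$ and $v'$ are exchanged. Therefore
\begin{equation}\label{eq:pt}
|W^I|_{\ell,\rho}^2=\tr\Big(\rho\sum_iX_i\Big)\le\Big\|\sum_iX_i\Big\| .
\end{equation}
We apply Lemma~\ref{lem:matrix} to the independent matrices $X_i-\E X_i$.

\medskip
\noindent\textbf{Mean.}
The matrix $\E X_i$ is diagonal with entries in $[0,s^2]$. So $\|\sum_i\E X_i\|\le Ns^2\le\Gamma$.

\medskip
\noindent\textbf{Variance.}
Direct multiplication gives $X_i^2=G_iG_i^\top\otimes G_i^\top G_i$. Its entry at $((u,v),(u',v'))$ is
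\[
\sum_{u_1,v_1}G_i(u,v_1)\,G_i(u',v_1)\,G_i(u_1,v)\,G_i(u_1,v').
\]
A summand has mean zero unless every entry of $G_i$ in it appears at least twice, and this forces $u=u'$ and $v=v'$. So $\E X_i^2$ is diagonal, with entries at most $N^{j-1}s^4+s^2+3s^4$. Hence $\nu\le N^js^4+Ns^2+3Ns^4\le C\Gamma^2$.

\medskip
\noindent\textbf{Largest summand.}
We have $\|X_i\|=\|G_i\|^2$. The matrix $G_i$ is a sum of independent centered matrices of norm at most one, one for each potential hyperedge, with variance parameter at most $N^{j_1}s^2\le\Gamma$. By item 1 of Lemma~\ref{lem:matrix}, $\|G_i\|^2\le C\Gamma\log^2n$ except with probability $n^{-6r}$. Also $\|G_i\|\le n^r$ always. Thus $\E\max_i\|X_i-\E X_i\|^2\le C\Gamma^2\log^4n$.

\medskip
Item 2 of Lemma~\ref{lem:matrix} now bounds the expectation of the right side of~\eqref{eq:pt} by $C\Gamma\log^3n$. Apply Markov's inequality and a union bound over the choices of $I$ and $\ell$. With probability $0.99$, every $I$ satisfies
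\[
w_I^2\,\st{W^I}^2\le Ck^{j-2}\,pN^{r-j/2}\log^3n=C\,\frac mN\Big(\frac k{\sqrt N}\Big)^{j-2}\log^3n .
\]
Since $m/N=\Theta(d)$ and $k/\sqrt N\le C(1+\gamma\sqrt n)$, we conclude that
\[
\Phi(W)^2\le C\,d\,(1+\gamma\sqrt n)^{r-2}\log^3n .
\]
On the other hand, $S^2=\Theta(d\lambda)$. The assumed lower bound on $\lambda$ therefore gives $\Phi(W)\le\beta S$. \qed

\end{document}
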